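\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\def\mC{{\mathbb C}}
\def\mF{{\mathbb F}}
\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\Pic{\operatorname{Pic}}

\begin{document}

\title[Explicit surfaces with $p_g=0$, $K^2=2$ and $H_1=\mZ/2\mZ,\,\mZ/3\mZ$]
{Explicit surfaces of general type with $p_g=0$, $K^2=2$ and
$H_1=\mZ/2\mZ,\ \mZ/3\mZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Y.~Lee and J.~Park proved, by smoothing singular rational surfaces, that
$\mZ/2\mZ$ and $\mZ/3\mZ$ occur as first homology groups of minimal surfaces of
general type with $p_g=0$ and $K^2=2$. We give a short proof which needs no
deformation theory, no surgery and no computer. One surface is a double cover of
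a ruled surface, and the other is a finite quotient of a divisor in a product of
three elliptic curves.
\end{abstract}

\maketitle

A basic question about surfaces of general type with $p_g=0$ is which groups
occur as their first homology. The minimal ones with $K^2=2$ are known as
numerical Campedelli surfaces, after the double plane in~\cite{Cam}. For every
such surface $X$ the algebraic fundamental group has order at most $9$
(\cite{Reid}, \cite{Xiao}; see \cite[VII.10]{BHPV}), and therefore
\begin{equation}\label{eq-nine}
 |H_1(X;\mZ)|\le 9 .
\end{equation}
The largest groups arise from classical constructions, whereas the smallest ones
were found much later; see the survey~\cite{BCP}.

Lee and Park~\cite{LP2} realized $\mZ/2\mZ$ and $\mZ/3\mZ$ by the method
of~\cite{LP1}. They contract chains of curves on a blown-up rational elliptic
surface, prove that the result has a $\mQ$-Gorenstein smoothing, and compute
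$H_1$ through a rational blow-down. Keum, Lee and H.~Park~\cite{KLP} obtained
$\pi_1=\mZ/2\mZ$ by a smoothing which starts from a special Enriques surface,
and we know of no earlier proof for $\mZ/2\mZ$ which avoids smoothing. Examples
with $\pi_1=\mZ/3\mZ$ appear in the computer-aided classification of quotients
of products of curves~\cite{BCGP}. Here we reprove the two theorems
of~\cite{LP2} by writing the surfaces down.

\begin{theorem}\label{thm-1}
The group $\mZ/2\mZ$ is the first homology group of a minimal complex surface of
general type with $p_g=0$ and $K^2=2$.
\end{theorem}

\begin{theorem}\label{thm-2}
The group $\mZ/3\mZ$ is the fundamental group, and hence the first homology
group, of a minimal complex surface of general type with $p_g=0$ and $K^2=2$.
\end{theorem}

The first surface is a pencil of genus $2$ curves $y^2=w\,\Phi(t,w)$, where
$\Phi$ is an irreducible quartic in $w$. This factorization leaves room for only
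one element of order $2$ in $H_1$. The hyperelliptic involution is the square of
an automorphism, and together with \eqref{eq-nine} this excludes all further
torsion. The second surface comes from an ample divisor in an abelian threefold,
so its fundamental group can be read off from the theorems of Lefschetz and
Armstrong. Apart from these results we use only textbook surface theory.

Both settings are known. Campedelli surfaces with a genus $2$ pencil were
described as double covers with six $[3,3]$-points by Xiao~\cite{Xiao}; see also
\cite[\S3]{CMP}. Our contribution there is the branch curve and the use of its
symmetry. The second surface is a quotient of order $3$ of a Kulikov
surface~\cite{Kul}. We use the model of the latter found by Chan and
Coughlan~\cite{CC}, who adapted Inoue's construction of the Burniat
surfaces~\cite{In}. As far as we recall, the idea of also dividing by a cyclic
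permutation of the factors goes back to Inoue in the Burniat case.

\section{The construction of a surface with $K^2=2$ and $H_1=\mZ/2\mZ$}
\label{sec-1}

{\em Notations.} The Hirzebruch surface $\mF_4$ has affine charts $(t,w)$ and
$(1/t,\,w/t^4)$. We write $F_t$ for its fibers and $F$ for their class,
$S=\{w=\infty\}$ for the negative section, and $S_0=\{w=0\}$. Let $H$ be the
class of $S_0\sim S+4F$. Then $H^2=4$, $H\cdot F=1$, $K_{\mF_4}=-2H+2F$, and the
sections of $H$ are the polynomials $\lambda w+h(t)$ with $\lambda\in\mC$ and
$\deg h\le4$.

A point of a curve is called a {\em $[3,3]$-point} if, in local coordinates
$s,x$ of weights $1,2$, the part of lowest weight of its equation is a nonzero
multiple of $\prod_{k=1}^3(x-\lambda_ks^2)$ with distinct $\lambda_k$. The curve
then has three smooth branches $x=\lambda_ks^2+O(s^3)$. Below, $s$ will always
be a local parameter on the $t$-line.

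\medskip

\noindent{\bf Main Construction.}
Let $a$ be the positive real number with
\[ 7a^4=10a^2+1 . \]
Thus $a^2=(5+4\sqrt2)/7$ lies between $1$ and $2$. Put
\begin{gather*}
 g=1-6a^2t^2+t^4,\quad A=6at(1-t^2),\quad B=1-t^4,\quad C=32a^3t^3(1+t^2),\\
 \Phi(t,w)=(w^2-2iAw-g^2)(w^2-2Bw+g^2)-4iCw^2 ,
\end{gather*}
where $i=\sqrt{-1}$. The equation $\Phi=0$ defines a curve $\Gamma\in|4H|$
disjoint from $S$. Let $V\to\mF_4$ be the double cover
\[ y^2=w\,\Phi(t,w), \]
which is branched along $\Delta=S+S_0+\Gamma\sim 2(3H-2F)$. Our surface $X$ is
the minimal resolution of $V$.

We have $t^4g(1/t)=g$, $t^4A(1/t)=-A$, $t^4B(1/t)=-B$ and $t^8C(1/t)=C$. Hence
$t^{16}\Phi(1/t,-w/t^4)=\Phi(t,w)$, and
\begin{equation}\label{eq-sigma}
 \sigma(t,w,y)=(1/t,\,-w/t^4,\,iy/t^{10})
\end{equation}
defines an automorphism of $V$, and so of $X$, with $\sigma^2(t,w,y)=(t,w,-y)$.

Since $6a^2>2$, the roots $t_1,\dots,t_4$ of $g$ are real, distinct and nonzero.
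Consider the six points
\[ P_j=(t_j,0)\quad(1\le j\le4),\qquad P_5=(0,1),\qquad
   P_6=\{1/t=0,\ w/t^4=-1\} \]
of $\mF_4$. The last two are interchanged by the map induced by $\sigma$. We
also record
\begin{equation}\label{eq-axes}
 \Phi(t,0)=-g^4,\qquad \Phi(0,w)=(w-1)^3(w+1).
\end{equation}

\begin{lemma}\label{lem-33}
The points $P_1,\dots,P_6$ are $[3,3]$-points of $\Delta$. Each of the three
branches at $P_5$ has the form $w=1+2iat+O(t^2)$.
\end{lemma}

\begin{proof}
At $P_j$ with $j\le4$ take $s=g$ and $x=w$. The part of lowest weight of $w\Phi$
is
\[ w\,\bigl(4i(AB-C)w^2+2(B-iA)wg^2-g^4\bigr), \]
with $A,B,C$ evaluated at $t_j$. These three numbers are real, and $C\ne0$. From
$(1-t_j^2)^2=(6a^2-2)t_j^2$ we get $AB/C=(9a^2-3)/(8a^2)<1$. So the quadratic
factor has nonzero leading coefficient, and its discriminant
$4(B^2-A^2)+8i(AB-2C)$ has nonzero imaginary part. Thus $P_j$ is a
$[3,3]$-point.

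Near $P_5$ put $u=(w+g^2/w)/2$ and $v=(w-g^2/w)/(2i)$, so that
\[ w=u+iv,\qquad u^2+v^2=g^2,\qquad \Phi=4iw^2\bigl((v-A)(u-B)-C\bigr). \]
Take $s=t$ and $x=v-2at$ as local coordinates. To sort terms by weight, write
$v=2at+2zt^2$ and expand in $t$. As $u(P_5)=1$, we find
\begin{align*}
 u^2&=1-16a^2t^2-8azt^3+(2+36a^4-4z^2)t^4+O(t^6),\\
 u&=1-8a^2t^2-4azt^3+(1-14a^4-2z^2)t^4-32a^3zt^5+O(t^6).
\end{align*}
Using $7a^4-1=10a^2$, we obtain
\begin{align*}
 u-B&=-2t^2\bigl(4a^2+2azt+(10a^2+z^2)t^2+16a^3zt^3+O(t^4)\bigr),\\
 v-A&=-2t\,(2a-zt-3at^2).
\end{align*}
The terms of order at most $5$ in the product add up to $32a^3(t^3+t^5)=C$, and
\[ (v-A)(u-B)-C=-4t^6z\bigl(z^2-16a^2(2a^2-1)\bigr)+O(t^7). \]
The cubic in $z$ has three distinct roots, so $P_5$ is a $[3,3]$-point. On each
branch $w=u+iv=1+2iat+O(t^2)$. The assertion for $P_6$ follows by symmetry.
\end{proof}

\begin{lemma}\label{lem-irr}
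The polynomial $\Phi$ is irreducible in $\mC(t)[w]$. Apart from
$P_1,\dots,P_6$, the curve $\Delta$ has at most one singular point. Such a point
is a node or an ordinary cusp, and is not on $S\cup S_0\cup F_0\cup F_\infty$.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is reducible. By Gauss's lemma and \eqref{eq-axes}, it has a
factor $\Psi\in\mC[t,w]$, monic of degree $k\ge1$ in $w$, with $\Psi(0,-1)\ne0$.
Near $t=0$ the roots of $\Psi$ are $k$ of the branches at $P_5$, so
\[ \Psi(t,0)/\Psi(0,0)=1+2ikat+O(t^2). \]
But this polynomial divides $g^4$, all of whose roots are real, so its
coefficients are real. This is a contradiction.

Thus $\Gamma$ is reduced and irreducible, of arithmetic genus
$1+\frac12\,4H\cdot(2H+2F)=21$. Its tacnodes $P_1,\dots,P_4$ lower the genus by
$2$ each, and $P_5,P_6$ lower it by $6$ each, which makes $20$ in total. So
there is at most one more singular point, and it has $\delta$-invariant $1$.
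Finally, by \eqref{eq-axes} and symmetry, $\Gamma$ meets $S_0$ only at
$P_1,\dots,P_4$, and is smooth along $F_0\cup F_\infty$ except at $P_5,P_6$.
\end{proof}

\begin{proposition}\label{pro-inv}
The surface $X$ is minimal of general type with $p_g=q=0$ and $K^2=2$. Moreover,
$\Pic X$ contains an element of order $2$.
\end{proposition}

\begin{proof}
By the formulas for double covers \cite[V.22]{BHPV}, $K_V$ is the pull-back of
$H$, and
\[ K_V^2=8,\qquad \chi(\cO_V)=2+\tfrac12(3H-2F)\cdot H=7,\qquad
   H^0(V,K_V)=H^0(\mF_4,H). \]
Over $P_j$ the surface $V$ has the singularity
$y^2=\prod_k(x-\lambda_ks^2)+\cdots$, which is simple elliptic of degree $1$.
It is resolved by the blow-up with weights $(1,2,3)$ in $(s,x,y)$. The
exceptional curve $E_j$ is a smooth elliptic curve with $E_j^2=-1$ and
discrepancy $-1$, the functions $s,x$ vanish on it to orders $1,2$, and
$\chi(\cO)$ drops by $1$. Any other singularity of $V$ is a rational double
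point, by Lemma~\ref{lem-irr}. So, with $\pi\colon X\to\mF_4$ the natural map,
\[ K_X=\pi^*H-(E_1+\dots+E_6),\qquad K_X^2=2,\qquad \chi(\cO_X)=1 . \]

A section of $K_X$ is a polynomial $\lambda w+h(t)$ which vanishes at all the
$P_j$. The first four points force $h=\mu g$ with $\mu\in\mC$. Then $P_5$ and
$P_6$ give $\lambda+\mu=-\lambda+\mu=0$. Hence $p_g=0$, and so $q=0$.

Let $R,R_0,G_0,G_\infty\subset X$ be the reduced curves which dominate
$S,S_0,F_0,F_\infty$. They are irreducible: the first two are ramification
curves, $G_0$ is birational to $y^2=w(w-1)^3(w+1)$, and $G_\infty=\sigma(G_0)$.
We have
\begin{gather*}
 \pi^*S=2R,\qquad \pi^*S_0=2(R_0+E_1+\dots+E_4),\\
 \pi^*F_0=G_0+E_5,\qquad \pi^*F_\infty=G_\infty+E_6 .
\end{gather*}
It follows that $K_X\cdot R=K_X\cdot R_0=0$ and
$K_X\cdot G_0=K_X\cdot G_\infty=1$. Since $S+S_0+2F_0+2F_\infty\sim2H$, it also
follows that
\[ 2K_X\sim 2D,\qquad D=R+R_0+G_0+G_\infty . \]
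Thus $K_X$ is nef, and as $K_X^2>0$ the surface is minimal of general type. The
class $D-K_X$ is killed by $2$, and it is nonzero because $p_g=0$.
\end{proof}

\section{Proof of $H_1(X;\mZ)=\mZ/2\mZ$}
\label{sec-2}

Let $T$ be the torsion subgroup of $\Pic X$. As $p_g=q=0$, we have
$\Pic X=H^2(X;\mZ)$ and $H_1(X;\mZ)$ is finite. Hence $H_1(X;\mZ)\cong T$. The
generic fiber of $t\colon X\to\mP^1$ is the genus $2$ curve $y^2=w\Phi$ over
$\mC(t)$. Let $J$ be its Jacobian.

\begin{lemma}\label{lem-inj}
Restriction to the generic fiber embeds $T$ in $J(\mC(t))$.
\end{lemma}

\begin{proof}
A class in the kernel is represented by a numerically trivial divisor supported
on fibers. By Zariski's lemma \cite[III.8.2]{BHPV} this divisor is
$\sum m_t\,\pi^*F_t$ with $m_t\in\mQ$. Intersecting with the section $R$ shows
that each $m_t$ is an integer and that $\sum m_t=0$. So the class is zero.
\end{proof}

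\begin{proposition}\label{pro-H1}
$T\cong\mZ/2\mZ$.
\end{proposition}

\begin{proof}
The $15$ geometric points of order $2$ of $J$ are the differences of two
Weierstrass points, and they correspond bijectively to the unordered pairs of
such points. The Weierstrass points lie over $w=0$, $w=\infty$ and the four
roots of $\Phi$. By Lemma~\ref{lem-irr} the absolute Galois group of $\mC(t)$
permutes these four roots transitively, so $\{0,\infty\}$ is the only invariant
pair. By Lemma~\ref{lem-inj} and Proposition~\ref{pro-inv}, the group $T$ has
exactly one element of order $2$. In view of \eqref{eq-nine}, it is cyclic of
order $n\in\{2,4,6,8\}$.

The automorphism $\sigma$ of \eqref{eq-sigma} acts on $T$ as multiplication by
an integer $m$. Its square is the hyperelliptic involution, which acts as $-1$
on $J$ and therefore on $T$. So $m^2\equiv-1\pmod n$. Since $-1$ is not a square
modulo $3$ or modulo $4$, we get $n=2$.
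\end{proof}

Propositions~\ref{pro-inv} and~\ref{pro-H1} prove Theorem~\ref{thm-1}.

\section{A surface with $K^2=2$ and $\pi_1=\mZ/3\mZ$}
\label{sec-3}

This section is independent of the previous ones.

\medskip

\noindent{\bf Main Construction.}
Let $\omega=e^{2\pi i/3}$. The Fermat cubic $E=\{x^3+y^3+z^3=0\}\subset\mP^2$
has the commuting automorphisms
\[ r(x:y:z)=(\omega x:y:z),\qquad s(x:y:z)=(x:\omega y:\omega^2z). \]
The first has fixed points on $E$. The second has none, so it is a translation.
On $E^3$ put
\[ g_1=(r,s,1),\quad g_2=(1,r,s),\quad g_3=(s,1,r),\quad
   \rho(p_1,p_2,p_3)=(p_3,p_1,p_2). \]
Then $N=\langle g_1,g_2,g_3\rangle\cong(\mZ/3\mZ)^3$ and
$\rho g_j\rho^{-1}=g_{j+1}$, with indices modulo $3$. The group
$G=N\rtimes\langle\rho\rangle$ has order $81$ and preserves the divisor
\[ Y=\{y_1y_2y_3=c\,x_1x_2x_3\}\subset E^3 , \]
where we take $c\in\mC^*$ general. Our surface $X'$ is the minimal resolution
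of $Y/G$. (The intermediate quotient $Y/N$ is the Kulikov surface, as described
in~\cite{CC}.)

By Bertini's theorem $Y$ is smooth outside the locus where both monomials
vanish. It is smooth there as well: $x$ and $y$ have simple and disjoint zeros
on $E$, so at such a point one monomial has exactly one vanishing factor, and
the derivative of the equation along the corresponding copy of $E$ is nonzero.
Since $Y$ is ample of tridegree $(3,3,3)$ and $E^3$ has trivial tangent bundle,
$Y$ is connected, $K_Y$ is ample, and
\[ K_Y^2=e(Y)=Y^3=162 , \]
where $e$ denotes the topological Euler number.

\begin{lemma}\label{lem-fix}
Exactly $81$ points of $Y$ have a nontrivial stabilizer in $G$. Each such
stabilizer is generated by a conjugate of $\rho$, which acts on the tangent
plane with eigenvalues $\omega,\omega^2$.
\end{lemma}

\begin{proof}
An element $n=g_1^{k_1}g_2^{k_2}g_3^{k_3}$, with $k_j\in\mZ/3\mZ$, acts on the
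$j$-th factor as
$\operatorname{diag}(\omega^{k_j},\omega^{k_{j-1}},\omega^{-k_{j-1}})$.
Let $n\ne1$. If some exponent is zero, then $k_j=0\ne k_{j-1}$ for some $j$, and
$n$ is a nontrivial translation on that factor. Otherwise $k_{j-1}=\pm k_j\ne0$
for all $j$, and a fixed point satisfies $y_jz_j=0$ for all $j$. There are
finitely many such points, and $x_1x_2x_3\neq0$ at each of them, so the general
$Y$ misses them. Hence $N$ acts freely on $Y$.

A nontrivial stabilizer is therefore generated by an element $n\rho$ of order
$3$. As $(n\rho)^3=(g_1g_2g_3)^{k_1+k_2+k_3}$, there are nine such elements.
They are the conjugates of $\rho$, because the centralizer of $\rho$ in $N$ has
order $3$. The fixed locus of $\rho$ in $E^3$ is the diagonal, which meets $Y$
transversally in the nine points $y^3=cx^3$. At these points the tangent plane
of $Y$ is isomorphic to the normal space of the diagonal, on which $\rho$ has
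eigenvalues $\omega,\omega^2$.
\end{proof}

Thus $Y\to Y/G$ is unramified except over three singular points of type $A_2$.
The canonical class of $Y/G$ pulls back to $K_Y$, so it is ample. Consequently
$X'$ is minimal of general type, and
\[ K_{X'}^2=\frac{162}{81}=2,\qquad e(X')=\frac{162-81}{81}+3\cdot3=10,\qquad
   \chi(\cO_{X'})=\frac{2+10}{12}=1 . \]

\begin{proposition}\label{pro-pi1}
$\pi_1(X')\cong\mZ/3\mZ$.
\end{proposition}

\begin{proof}
Choose a fixed point of $r$ as the origin. Then $E=\mC/\Lambda$ with
$\Lambda=\mZ[\omega]$, the map $r$ is multiplication by a primitive cube root of
unity $\zeta$, and $s$ is translation by some $\varepsilon\notin\Lambda$. Since
$r$ and $s$ commute, $(\zeta-1)\varepsilon\in\Lambda$. As
$\Lambda/(\zeta-1)\Lambda=\{0,\pm1\}$, we may assume that
$(\zeta-1)\varepsilon=\pm1$.

By the Lefschetz hyperplane theorem $\pi_1(Y)=\pi_1(E^3)$, so the preimage
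$\tilde Y\subset\mC^3$ of $Y$ is connected and simply connected. Let $\Pi$ be
the group of all lifts of elements of $G$ to $\mC^3$. Then $\Pi/\Lambda^3=G$ and
$\tilde Y/\Pi=Y/G$. Armstrong's theorem~\cite{Arm} says that, for a group acting
properly discontinuously on a simply connected manifold, the fundamental group
of the orbit space is the quotient of the group by the normal subgroup generated
by the elements with a fixed point. Call this subgroup $\Pi_0$. Resolving $A_2$
points does not change the fundamental group, so $\pi_1(X')=\Pi/\Pi_0$.

The cyclic permutation of the coordinates of $\mC^3$ has fixed points on
$\tilde Y$, so it lies in $\Pi_0$. It conjugates the lift $\gamma_1$ of $g_1$ to
the lift $\gamma_2$ of $g_2$, where
\[ \gamma_1(\xi)=(\zeta\xi_1,\ \xi_2+\varepsilon,\ \xi_3),\qquad
   \gamma_2(\xi)=(\xi_1,\ \zeta\xi_2,\ \xi_3+\varepsilon). \]
Hence $\gamma_1\equiv\gamma_2$ modulo $\Pi_0$, and $\Pi_0$ contains
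$\gamma_2\gamma_1\gamma_2^{-1}\gamma_1^{-1}$. This commutator is the translation
by $(0,(\zeta-1)\varepsilon,0)=(0,\pm1,0)$ (compare~\cite{CC}). Its conjugates
under $\gamma_2$ and the cyclic permutation generate $\Lambda^3$, so
$\Lambda^3\subset\Pi_0$. By Lemma~\ref{lem-fix}, $\Pi/\Pi_0$ is then the
quotient of $G$ by the normal closure of $\rho$. This is $N$ modulo the
relations $g_1=g_2=g_3$, that is, $\mZ/3\mZ$.
\end{proof}

In particular $q(X')=0$, and so $p_g(X')=\chi(\cO_{X'})-1=0$. This proves
Theorem~\ref{thm-2}.

\end{document}
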